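\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\So}{\mathcal S}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\bD}{\mathbf D}
\newcommand{\bK}{\mathbf K}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{te}{Theorem}
\newtheorem*{teo}{Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{Strat}{Strategy}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Thompson-like characterization of solubility\\ for pairs of conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
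Two subsets of a finite group are $\So$-connected if any two elements, one from each, generate a soluble subgroup. Hauck, Kazarin, Mart\'{\i}nez-Pastor and P\'erez-Ramos determined when the factors of a product $G=AB$ are $\So$-connected. We study the same question for two conjugacy classes, with no factorization. We prove that if $x$ and $y$ are automorphisms of a non-abelian finite simple group $S$, each of prime order at least $5$, then $\gen{x^g,y}$ is non-soluble for some $g\in S$. It follows that a finite group is soluble if it is generated by each of two $\So$-connected normal sets of elements of order coprime to $6$. Neither of the primes $2$ and $3$ can be admitted. The case $x=y$ is the soluble Baer--Suzuki theorem of Guest and of Gordeev, Grunewald, Kunyavski\u{\i} and Plotkin.
\end{abstract}

\section{Introduction}

By Thompson's theorem \cite{T}, every non-soluble finite group has two elements that generate a non-soluble subgroup. Much later work asks how far these two elements can be prescribed. Guralnick, Kunyavski\u{\i}, Plotkin and Shalev \cite{GKPS} showed that one of them may be any element outside the soluble radical $G_\So$. Restrictions on the orders of the elements were obtained in \cite{DGHP,GL}. The two elements can also be taken from a single given conjugacy class.

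\begin{teo}\textup{(Guest \cite{Gu}; Gordeev, Grunewald, Kunyavski\u{\i}, Plotkin \cite{GGKP})}
Let $x$ be an element of prime order at least $5$ in a finite group $G$. If $\gen{x,x^g}$ is soluble for all $g\in G$, then $x\in G_\So$.
\end{teo}

In the theory of products of groups one takes an element from each factor. We extend to subsets a term that Carocca \cite{C} introduced for subgroups.

\begin{de}
Subsets $C$ and $D$ of a group are \emph{$\So$-connected} if $\gen{c,d}$ is soluble whenever $c\in C$ and $d\in D$.
\end{de}

\begin{teo}\textup{(Hauck, Kazarin, Mart\'{\i}nez-Pastor, P\'erez-Ramos \cite{HKMP})}
The factors of a finite group $G=AB$ are $\So$-connected if and only if $[A,B]\le G_\So$.
\end{teo}

In such a product the classes $a^G$ and $b^G$ are $\So$-connected for all $a\in A$ and $b\in B$ (compare \cite[Lemma~1]{HKMP}). So all these theorems concern $\So$-connected conjugacy classes. In each of them, either the two classes coincide or the proof is free to choose at least one of them. In \cite{HKMP} the choice is made from the tables of factorizations of the almost simple groups. We consider the problem in which both classes are given. For elements of order coprime to $6$, the conclusion of \cite{HKMP} holds in the following form.

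\begin{main}
Let $C$ and $D$ be normal subsets of a finite group $G$, consisting of elements of order coprime to $6$. Assume that
\begin{itemize}
\item[a)] $\gen C=\gen D$, or
\item[b)] the elements of $C\cup D$ normalize every simple direct factor of the socle of $G/G_\So$.
\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[(1)] $C$ and $D$ are $\So$-connected.
\item[(2)] $[\gen C,\gen D]\le G_\So$.
\end{itemize}
\end{main}

In case a), condition (2) says that $\gen C$ is soluble. Condition b) is automatic if no minimal normal subgroup of $G/G_\So$ has more than four simple factors. The examples at the end of the paper show that the primes $2$ and $3$ must be excluded, and that an assumption such as a) or b) is needed. Because of the restriction on the orders, our result does not contain that of \cite{HKMP}. It does sharpen the almost simple case of that result element by element (Corollary~\ref{fact}).

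The closest earlier result on two different classes is due to Guralnick, Malle and Tiep \cite{GMT}. It states that if $p\ge5$, the normal subsets $C$ and $D$ generate the same subgroup, and every $\gen{c,d}$ is a $p$-group, then $\gen C$ is a $p$-group. Assumption a) is taken from there. Case a) is the soluble counterpart of their theorem, and it allows the two sets to involve different primes.

Most of the work lies in the almost simple case, Theorem~\ref{as}, which is proved in Section~2. The proof uses the classification of the finite simple groups and the theorem of \cite{Gu,GGKP} stated above. The passage to Hall subgroups is a device of \cite{HKMP}, and testing a character on all the products $x^gy$ is a device of \cite{GMT}. Section~3 deduces the Main Theorem.

\section{The case of almost simple groups}

\begin{te}\label{as}
Let $S$ be a non-abelian finite simple group, and let $x,y\in\Aut(S)$ have prime orders $r,s\ge5$, not necessarily distinct. Then $\gen{x^g,y}$ is non-soluble for some $g\in S$.
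\end{te}

Throughout this section $(S,x,y)$ is a counterexample with $|S|$ minimal. We may interchange $x$ and $y$, and replace either of them by an $S$-conjugate or a non-trivial power. By a \emph{pair} we mean a subgroup $\gen{x^g,y^h}$ with $g,h\in S$. All pairs are soluble.

\begin{lem}\label{basic}
\begin{itemize}
\item[a)] No proper non-abelian simple section of $S$ is normalized by $S$-conjugates of $x$ and $y$ which both act non-trivially on it.
\item[b)] $\gen x$ and $\gen y$ are not $S$-conjugate.
\item[c)] If $r\ne s$, then some pair is an $\{r,s\}$-group.
\item[d)] If every pair normalizes an $S$-conjugate of one of the groups $X_1,\dots,X_k$, then
$|x^S|\le |C_S(y)|\sum_i|N_S(X_i)|$.
\end{itemize}
\end{lem}

\begin{proof}
Part a) holds by minimality. Part b) is the theorem of \cite{Gu,GGKP} for $S\gen x$, and c) follows from Hall's theorems. In d), a given conjugate of $X_i$ is normalized by at most $|N_S(X_i)|$ elements of $x^S$, and likewise for $y^S$. Hence $|x^S||y^S|\le\sum_i|S||N_S(X_i)|$.
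\end{proof}

\begin{Strat}
We try to place $x$ and $y$ so as to contradict Lemma~\ref{basic}~a). For groups of Lie type this leads to the case where one of them, say $y$, is regular semisimple. Such an element acts non-trivially on every simple factor of a reductive overgroup. Apart from a few cases that are settled by counting, this forces all conjugates of $x$ to normalize the maximal torus containing $y$.
\end{Strat}

\subsection{Alternating groups}

\begin{lem}\label{aff}
In a soluble primitive group of degree $n$, a non-trivial element fixes at most $n/2$ points. If its order is coprime to $6$, it fixes at most $n/5$ points.
\end{lem}

\begin{proof}
The group is affine over a prime field $\mathbb F_\ell$, and a non-empty set of fixed points is an affine subspace. For $\ell\le3$ and an element of order coprime to $6$, this subspace has codimension at least $3$, since $GL_2(\ell)$ is a $\{2,3\}$-group.
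\end{proof}

\begin{pro}
$S$ is not an alternating group.
\end{pro}

\begin{proof}
Let $S=A_n$, so that $x,y\in S$. Subgroups of odd prime order that are conjugate in $S_n$ are conjugate in $A_n$. So we may take
\[x=(1,\dots,r)(r+1,\dots,2r)\cdots,\qquad y=(1,\dots,s)(s+1,\dots,2s)\cdots .\]
Both elements act non-trivially on the orbit of $1$ under $H=\gen{x,y}$. Thus $H$ is transitive by Lemma~\ref{basic}~a). If $r=s$, then $n=r$ and $x=y$, against Lemma~\ref{basic}~b). So $r\ne s$.

Suppose that $H$ preserves a partition into $k$ blocks with $1<k<n$. As $1^x=1^y$ and $H$ is transitive, both $x$ and $y$ move the block containing $1$. They then act non-trivially on a section $A_k$, which is impossible. Hence $H$ is primitive.

By Lemma~\ref{aff}, both $x$ and $y$ move the points $1,\dots,m$ for some $m\ge4n/5$. Now $xy^{-1}\ne1$ fixes every $i\le m$ that is divisible by neither $r$ nor $s$. There are at least $m(1-\frac15-\frac17)>n/2$ such points, a contradiction.
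\end{proof}

\subsection{Groups of Lie type}

\begin{notation}
We treat ${}^2F_4(2)'$ with the sporadic groups, and regard $G_2(2)'$ and ${}^2G_2(3)'$ as $U_3(3)$ and $L_2(8)$. Thus $S=O^{p'}(G)$ with $G=\bG^F$, where $\bG$ is a simple algebraic group of adjoint type in characteristic $p$ and $F$ is a Steinberg endomorphism. The Weyl group is $W$ and the field parameter is $q$. The \emph{rank} of $S$ is that of its building. General references are \cite{GLS,MT}.

An automorphism of prime order $r\ge5$ is a unipotent or semisimple element of $G$, or a field automorphism. In the last case a power of it is induced by a Steinberg endomorphism $F_0$ with $F_0^r=F$ (see \cite[4.9.1]{GLS}), so it acts on the set of $F$-stable subgroups of $\bG$. Semisimple elements that are $G$-conjugate are $S$-conjugate.

We call such an automorphism $z$ \emph{regular} if it is semisimple and $C_\bG(z)^\circ$ is a torus. We call it \emph{elliptic} if it normalizes no proper parabolic subgroup of $S$. Elliptic elements are regular, by the Borel--Tits theorem. A \emph{reductive subgroup} always means a proper, non-trivial, connected, $F$-stable reductive subgroup of $\bG$. Its \emph{components} are the products of the $F$-orbits of its simple factors.

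For classical $S$, let $V$ be the natural module and $n=\dim V$, with $n\ge7$ in the orthogonal case. We write $L_n^\eps(q)$ for the linear ($\eps=1$) and unitary ($\eps=-1$) groups. In the linear case every direct decomposition counts as orthogonal. A semisimple element of prime order $r\ge5$ usually lifts to an isometry of order $r$. Then $V$ is the orthogonal sum of its fixed space and of mutually isometric \emph{blocks}, each of which is irreducible or a sum of two totally singular irreducible subspaces. The exception occurs when $S=L_n^\eps(q)$, $r$ divides $(n,q-\eps)$, and the $r$-th power of a lift is a scalar that is not the $r$-th power of a scalar. We call such an element \emph{twisted}. For it, $V$ is an orthogonal sum of irreducible blocks of dimension $r$.

Let $e$ and $e'$ be the orders of $q$ modulo $r$ and $s$. Let $a(e)$ be the multiplicity of the cyclotomic polynomial $\Phi_e$ in the order polynomial of $G$. We use the conjugacy of the Sylow $\Phi_e$-tori \cite{BM}, with the cyclotomic polynomials over $\mathbb Q(\sqrt p)$ for the Suzuki and Ree groups.
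\end{notation}

\begin{lem}\label{red}
If $x$ and $y$ normalize a component $\bK$ of a reductive subgroup, then one of them acts trivially on $\bK$. In particular, if $x$ and $y$ lie in a reductive subgroup, then they commute.
\end{lem}

\begin{proof}
Otherwise both induce automorphisms of order at least $5$ on the central quotient $K$ of $O^{p'}(\bK^F)$. So $K$ is not $L_2(2)$, $L_2(3)$ or $U_3(2)$. It is not ${}^2B_2(2)$ either, as $S\ne{}^2F_4(2)'$. Hence $K'$ is simple, against Lemma~\ref{basic}~a).
\end{proof}

\begin{lem}\label{syl}
Let $x$ be semisimple and not twisted. Then $x$ lies in a Sylow $\Phi_e$-torus $\bS$ of $\bG$. If $\bS$ acts non-trivially on a component $\bK$ of $C_\bG(x)^\circ$, then so does some $G$-conjugate of $x$ lying in $\bS$.
\end{lem}

\begin{proof}
The first assertion follows from the block decomposition for $L_n^\eps(q)$, and from $r\nmid|W|$ for the Suzuki and Ree groups. In the other cases $C_\bG(x)$ is connected. Let $\bT\ni x$ be an $F$-stable maximal torus, on which $F$ acts as $q\phi$. The $r$-part of $\phi$ lies in $W$ and fixes $x$, so it lies in the Weyl group of $C_\bG(x)$. After twisting $\bT$ inside $C_\bG(x)$, we may assume that $\phi$ has order prime to $r$. Then the $\Phi_e$-part of $\bT$ contains $x$.

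Let $\Omega$ be generated by the elements of order $r$ in $\bS^F$. Since $\bS$ contains a non-trivial Sylow $\Phi_e$-torus of $\bK$, the group $\Omega$ acts non-trivially on $\bK$. (If $r$ divides $|Z(\bK^F)|$, this centre has $r$-rank $1$, while the torus has $r$-rank at least $4$.) If $S=L_n^\eps(q)$ and $r\mid q-\eps$, it suffices to permute the eigenvalues of $x$.

Otherwise the conjugates of $x$ in $\bS$ generate $\Omega$, because $N_G(\bS)$ is irreducible on $\Omega$. Indeed, for classical groups it induces an irreducible monomial group. For exceptional groups it induces the reduction modulo $r$ of an irreducible complex reflection group \cite{BMM}. The order of that group is prime to $r$ unless it is $W(E_6)$, $W(E_7)$, $W(E_8)$ or $G_{31}$. The first three remain irreducible since their root lattices have determinant at most $3$, and $G_{31}$ has an irreducible $2$-subgroup.
\end{proof}

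We need the following form of the reduction theorems for maximal subgroups. See \cite{A,KL} for the classical groups, \cite{LS,CLSS,LSS} for the exceptional groups, and \cite{K,Su} for ${}^3D_4(q)$ and ${}^2B_2(q)$. Note that $S\gen{x,y}/S$ has order coprime to $6$.

\begin{lem}\label{max}
Every pair lies in a maximal subgroup $M$ of $S\gen{x,y}$ of one of the following kinds.
\begin{itemize}
\item[(M1)] $M$ normalizes a proper parabolic subgroup.
\item[(M2)] $M$ normalizes a reductive subgroup $\bD$. If $S$ is exceptional and an element of $M\cap G$ of prime order at least $5$ induces an outer automorphism of $\bD$, then $\bD$ is a maximal torus, $A_1^7<E_7$ or $A_1^8<E_8$.
\item[(M3)] $M\cap S$ is almost simple, or a $\{2,3\}$-group, or $(A_5\times A_6).2^2$ in $E_8(q)$.
\item[(M4)] $M\le S$ has one non-abelian composition factor, and its other composition factors have order $2$ or $3$.
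\item[(M5)] $M\cap G=t^{2j}.Sp_{2j}(t)$, where $S=L_n^\eps(q)$, $n=t^j$ and $t\ge5$ is prime; or $M=5^3.SL_3(5)$ in $E_8(q)$.
\end{itemize}
\end{lem}

Kind (M4) covers the normalizers of $2$- and $3$-groups of symplectic type, the groups of type $O_1(p)\wr S_n$, and the exotic $2$- and $3$-local subgroups. It is ruled out by Lemma~\ref{basic}~a).

\begin{lem}\label{lin}
Let $S=L_n^\eps(q)$ with $n$ odd, and let $H$ be a pair with $H\cap G$ irreducible on $V$. Let $Z\le G$ be a minimal normal subgroup of $H$, of exponent $t$. Then one of the following holds.
\begin{itemize}
\item[a)] $Z$ lies in a torus. Its weight spaces over the algebraic closure are permuted transitively by $\gen{H,F}$, and $F$ is central in this permutation group.
\item[b)] $t$ divides $(n,q-\eps)$, and $Z$ lifts to an extraspecial group $t^{1+2j}$ of exponent $t$. If $n=t^j$, then $N_G(Z)=t^{2j}.Sp_{2j}(t)$. Otherwise $N_G(Z)$ lies in a reductive subgroup.
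\end{itemize}
\end{lem}

\begin{proof}
By irreducibility, $t\ne p$. By minimality, the form on $Z$ given by commutators of lifts is trivial or non-degenerate. The first case gives a). In the second, $t$ divides $(n,q-\eps)$, so it is odd. Taking $t$-th powers of lifts defines a homomorphism from $Z$ to the scalars modulo $t$-th powers, and this is trivial by minimality. If $n=t^j$, see \cite[\S4.6]{KL}. If $n>t^j$, then $N_G(Z)$ preserves both factors of a tensor decomposition.
\end{proof}

\subsubsection{Commuting semisimple elements}

\begin{pro}\label{comm}
Suppose that $x$ and $y$ are semisimple.
\begin{itemize}
\item[a)] If $r=s$, then $S=L_r^\eps(q)$ and one of $x,y$ is twisted.
\item[b)] If $r\ne s$ and $xy=yx$, then $x$ and $y$ are elliptic, or $S$ is $L_2(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$.
\end{itemize}
\end{pro}

\begin{proof}
If a maximal torus contains $x$ and $y$, then it has a root $\alpha$ with $\alpha(x)\ne1\ne\alpha(y)$. Indeed, the roots outside a proper closed subsystem span the whole space. So there are non-orthogonal roots $\beta,\gamma$ with $\beta(x)\ne1\ne\gamma(y)$, and one of $\beta$, $\gamma$, $\beta\pm\gamma$ is a root as required.

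a) If neither element is twisted, we may assume by Lemma~\ref{syl} that they lie in one maximal torus. Then $|\gen{x,y}|=r^2$ by Lemma~\ref{basic}~b), so $\alpha(z)=1$ for some $1\ne z\in\gen{x,y}$. This contradicts Lemma~\ref{red} for $C_\bG(z)^\circ$. If one element is twisted, then each acts as a non-scalar on an orthogonal summand of dimension $r$. Hence $n=r$ by Lemma~\ref{basic}~a).

b) Exclude the three families named. Suppose first that $x$ is twisted. Then $x$ and $y$ lie in the image of $GL_m^\eps(q^r)$, where $m=n/r$. A central element $\operatorname{diag}(b,\dots,b)$ of this group is $G$-conjugate to $\operatorname{diag}(b^{\eps q},b,\dots,b)$. So if $m>1$, both $x$ and $y$ have non-central conjugates in it, against Lemma~\ref{red}. If $m=1$, both are irreducible, as $n$ is prime. We may therefore assume that neither element is twisted.

Let $\bT$ be any $F$-stable maximal torus containing $x$ and $y$, and take $\alpha$ as above. The $F$-orbit of $\alpha$ spans the character space of $\bT$. Otherwise it would vanish on a non-trivial $F$-stable subtorus, whose centralizer would contradict Lemma~\ref{red}. The character space is thus a cyclic $F$-module, and so the order polynomial of $\bT$ is square-free.

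Take $\bS$ as in Lemma~\ref{syl}. We have $y\in C_\bG(x)^\circ$. By Lemmas~\ref{red} and~\ref{syl}, $y$ centralizes every component of this group on which $\bS$ acts non-trivially. So $y$ centralizes $\bS$, and we can choose $\bT\ge\bS$. It follows that $a(e)=1$, and then $C_\bG(x)^\circ=C_\bG(\bS)$ by Lemma~\ref{syl}. By symmetry, $a(e')=1$.

Let $S$ be classical. Then $x$ has a single block $U$, and $\dim U\ge n/2$, with equality only for orthogonal groups. The same holds for the block $U'$ of $y$. As $x$ and $y$ commute, $U=U'$ or $U\perp U'$. In the second case $S$ is orthogonal and both blocks have dimension $n/2\ge4$. Both then embed in one non-degenerate subspace of dimension $n/2+2$, against Lemma~\ref{basic}~a). In the first case the same lemma shows that $U=V$, and that $V$ is not a sum of two totally singular invariant subspaces. So $x$ and $y$ are irreducible.

Let $S$ be exceptional. Since $a(e)=1$, we have $C_\bG(\bS)=\bS$ unless $\bG$ has type $E_6$, $E_7$ or $E_8$. In these types, the other factors $\Phi_j$ of the order polynomial of $C_\bG(\bS)$ have $j\in\{1,2,3,4,6\}$ (see \cite{BMM}), and $a(j)\ge2$ for all five values of $j$. If $e=e's^i$ with $i>0$, then $e'$ is again one of these values. Hence $e'=e$, $y\in\bS$ and $C_\bG(y)^\circ=C_\bG(\bS)$. If $x$ or $y$ were not elliptic, $\bS$ would lie in a Levi complement of a proper $F$-stable parabolic subgroup, and it would be central there by Lemma~\ref{red}. Then $\bS$ would lie in a maximally split torus, which forces $a(e)\ge2$.
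\end{proof}

\subsubsection{Unipotent elements and field automorphisms}

We use the following consequence of Theorem~B of Hall and Higman \cite{HH}. In a soluble linear group $H$ in characteristic $p\ge5$, an element $u$ with $(u-1)^3=0$ lies in $O_p(H)$.

\begin{pro}\label{borel}
If $x$ is not semisimple, then $y$ is regular. If moreover $S$ has rank at least $2$, then $y$ is elliptic.
\end{pro}

\begin{proof}
\emph{Rank one.} If $x$ is unipotent, then $S$ is $L_2(q)$ or $U_3(q)$, and $x\in O_p(\gen{x,y^g})$ for all $g\in S$. So all conjugates of $y$ normalize the unique Borel subgroup containing $x$, which is absurd. Hence neither element is unipotent.

Suppose that $y$ is not regular. If $S=U_3(q)$, each of $x,y$ acts non-trivially on a subgroup $SU_2(q)$. If $S={}^2G_2(q)$, each acts non-trivially on the factor $L_2(q)$ of an involution centralizer. So $S$ is $L_2(q)$ or ${}^2B_2(q)$, both elements are field automorphisms, and $Q=|S|_p\ge32$.

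Every pair $H$ normalizes a Borel subgroup or an $F$-stable maximal torus. To see this, consider a minimal normal subgroup of $H$ inside $S$, noting that $H$ centralizes any four-group that it normalizes. If $H\cap S=1$, then $H$ is generated by a field automorphism and normalizes a Borel subgroup.

Each of $x,y$ normalizes at most $Q^{1/5}+1$ of the $Q+1$ Borel subgroups. By Steinberg's formula, each normalizes at most $Q^{2/5}$ of the $F$-stable maximal tori. Every $S$-class of such tori has at least $Q^2/8$ members. Counting common fixed points gives
\[1\le\frac{(Q^{1/5}+1)^2}{Q+1}+\frac{8Q^{4/5}}{Q^2}\le\frac9{33}+\frac18,\]
a contradiction.

\emph{Rank at least two.} Let $I$ be the diagram of the building. The element $x$ preserves types and fixes a chamber. Let $I_x$ be the set of nodes $i$ such that $x$ acts non-trivially on the $i$-panel of some chamber that it fixes. The building is connected, so $I_x\ne\emptyset$.

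Suppose that $y$ is not elliptic. Then $y$ stabilizes a residue of some type $J$, with $\emptyset\ne J\ne I$, and acts non-trivially on each of its irreducible factors. (Take a suitable panel if $y$ fixes a chamber, and a minimal invariant residue otherwise.) We can conjugate any chamber fixed by $x$ into this residue. Lemma~\ref{basic}~a) therefore gives:
\begin{equation}\label{conn}
\text{if $J\subseteq J'\subsetneq I$, no connected component of $J'$ meets both $J$ and $I_x$.}
\end{equation}
In particular $J\cap I_x=\emptyset$. A field automorphism has $I_x=I$. So $x$ is unipotent and, by symmetry, $y\in G$.

A non-trivial unipotent element of $PGL_3$ acts non-trivially on panels of both types. Hence $I_x$ is closed under passing along simple bonds. It follows that $I$ has a multiple bond, that $I_x$ is one side of it, and that $J$ lies in the other side. By \eqref{conn}, the other side together with the adjacent node of $I_x$ is all of $I$. Thus $|I_x|=1$, and $x$ lies in the unipotent radical of a maximal parabolic subgroup. As $p\ge5$, the group $S$ is unitary, symplectic, orthogonal, $G_2(q)$ or ${}^3D_4(q)$.

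We claim that $x^g\in O_p(H)$ for every pair $H=\gen{x^g,y}$. For classical groups this holds because $(x-1)^3=0$ on $V$. For $G_2(q)$ and ${}^3D_4(q)$ we use Lemma~\ref{max}, where only (M1) and (M2) are possible. In (M1) the image of $H$ in the Levi factor is abelian, by Lemma~\ref{basic}~a). The subgroups in (M2) are extensions of $\bD^F$ by $\{2,3\}$-groups, so $H$ is abelian by Lemma~\ref{red}. This proves the claim.

For these two families let $V$ be the orthogonal module of dimension $7$ or $8$. In all cases $x^g$ acts trivially on the composition factors of $H$ on $V$, and so
\[\tr\big((x-x^{-1})^g\,y\big)=0\qquad\text{for all }g\in S.\]
Unless $S=G_2(q)$, the conjugates of the non-zero nilpotent matrix $x-x^{-1}$ span $\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$ over the algebraic closure. Then $y$ is scalar or $y=y^{-1}$, a contradiction.

Let $S=G_2(q)$, so that $\mathfrak{so}(V)=\mathfrak g_2\oplus V$. The set $Y$ of elements of $\bG$ orthogonal to $\mathfrak g_2$ under the trace form is closed and normal. It contains no long root element, and hence no non-trivial unipotent element. A semisimple element of $Y$ has eigenvalues $1,a_i^{\pm1}$, where $a_1a_2a_3=1$ and $a_i-a_i^{-1}$ does not depend on $i$. If its order is odd, the $a_i$ are equal and its order divides $3$. Thus $x,y\notin Y$. But $x\notin Y$ implies that the span of the conjugates of $x-x^{-1}$ contains $\mathfrak g_2$, and then $y\in Y$.
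\end{proof}

\subsubsection{Reduction to regular elements}

\begin{pro}\label{onereg}
One of $x,y$ is regular.
\end{pro}

\begin{proof}
Suppose not. By Proposition~\ref{borel} both are semisimple, and by Proposition~\ref{comm}~a) we have $r\ne s$. In $L_2(q)$, ${}^2B_2(q)$ and ${}^2G_2(q)$, semisimple elements of prime order at least $5$ are regular. So Proposition~\ref{comm}~b) and Lemma~\ref{red} show:
\begin{equation}\label{nored}
\text{no pair lies in a reductive subgroup.}
\end{equation}
In particular, no pair $H$ centralizes a non-trivial torus, since it would lie in the centralizer of an $F$-stable maximal torus of $C_\bG(H)^\circ$. By Lemma~\ref{basic}~c) we may assume that $E=\gen{x,y}$ is an $\{r,s\}$-group.

\emph{Types $B$, $C$, $D$, including ${}^3D_4(q)$.} Lift $E$ to the isometry group of the natural module of $\bG$, where it acts completely reducibly. As $|E|$ is odd, a non-trivial irreducible submodule is not self-dual, so it is totally singular. Thus $E$ lies in a proper Levi subgroup and centralizes a non-trivial torus, a contradiction.

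\emph{Type $A$.} Here $E$ is absolutely irreducible, so $n$ divides $|E|$ and is odd. Apply Lemma~\ref{lin} to $E$. In case b), \eqref{nored} gives $n=t^j$, say with $t=r$. Then $y$ acts non-trivially on the section $PSp_{2j}(r)$, so $x\in Z$. Hence $x$ has blocks of dimension $1$. As $y$ is not regular, it preserves a proper orthogonal decomposition of $V$. A conjugate of $x$ preserves it too, against \eqref{nored}.

In case a), group the weight spaces into $k>1$ summands of dimension $m$ that are permuted primitively by $\gen{E,F}$. Either $F$ fixes all of them, or $k$ is prime and the permutation group is cyclic. If $F$ fixes them, then $x$ and $y$ cannot both move them, because of the section $A_k$. So in either case we may assume that $k=r$, that $x$ permutes the summands cyclically, and that $y$ fixes each of them. The characteristic polynomial of a lift of $x$ has the form $(X^r-b)^m$, and $m>1$ since $x$ is not regular. Therefore $x$ has an orthogonal summand of dimension $ri$ for every $i<m$, and $x$ lies in a subgroup $GL_r^\eps(q^m)$.

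Let $d$ be the dimension of the blocks of $y$. If $y\in GL_m^\eps(q)^r$, then $d\le m$. In this case $y$ has a summand of dimension $rd$ if $d<m$, and it lies in a subgroup $GL_r^\eps(q^m)$ if $d=m$. If $y\in GL_m^\eps(q^r)$, then either $y$ has a summand of dimension $ri$ with $0<i<m$, or $y$ lies in $GL_1^\eps(q^n)$ and $\operatorname{lcm}(d,r)=n$. In the last case $d\ne n$, so $d=m$ and again $y$ lies in a subgroup $GL_r^\eps(q^m)$. Each possibility contradicts \eqref{nored}.

\emph{Exceptional types.} Apply Lemma~\ref{max} to an arbitrary pair. In (M1) both generators are conjugate into a Levi complement, against \eqref{nored}. Case (M3) is excluded by Lemma~\ref{basic}~a) and $r\ne s$. In (M5) one generator has order $31$. The group $5^3$ has no non-zero fixed vector on the Lie algebra, and this generator permutes its non-trivial characters freely. Its centralizer thus has dimension $248/31=8$, so it is regular.

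Hence (M2) holds. If both generators induced inner automorphisms of $\bD$, the pair would centralize a maximal torus of $\bD$, by Lemma~\ref{red}. Therefore every pair normalizes a maximal torus, an $A_1^7$ or an $A_1^8$.

Let $\bD$ be such a subgroup for $E$. The group $N_\bG(\bD)/\bD$ has no $\{r,s\}$-subgroup of order divisible by $rs$. So we may assume that $E=(E\cap\bD)\gen x$. Now $E\cap\bD$ lies in a maximal torus of $\bD$, and $x$ normalizes a maximal torus $\bT$ of $C_\bD(E\cap\bD)^\circ$. As $E$ centralizes $C_\bT(x)^\circ$, this torus is trivial. So $W$ has an element of order $r$ without eigenvalue $1$. This forces $\bG=E_8$ and $r=5$, and then $\dim C_\bG(x)=240/5=48$. Since $\dim C_\bG(y)\le136$, we get
\[|C_S(x)||C_S(y)|\le q^{168}(q+1)^{16}\le q^{194}.\]
There are $112$ classes of maximal tori and $11$ classes of subgroups $A_1^8$. The sum in Lemma~\ref{basic}~d) is thus at most $112|W|(q+1)^8+11\cdot1344\,q^{24}<q^{50}$. This gives $|S|<q^{244}$, whereas $|S|>q^{247}$.
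\end{proof}

\subsubsection{Regular elements}

\begin{pro}\label{reg}
If $y$ is regular, then $S=L_s^\eps(q)$.
\end{pro}

\begin{proof}
The order of a regular element is at least the Coxeter number. So $s$ can divide $|W|$ only in type $A_{s-1}$. Assume that $s\nmid|W|$. Then $y\in S$. Put $\bT=C_\bG(y)^\circ$, let $x'\in x^S$, and choose $M\ge H=\gen{x',y}$ as in Lemma~\ref{max}. We claim that $x'$ normalizes $\bT$, unless $S$ has rank one and (M1) holds, or $S=E_8(q)$ and $x'\in O_5(M)=5^3$.

(M1) Here $y$ is not elliptic. If $x$ is not semisimple, the rank is one by Proposition~\ref{borel}. If $x$ is semisimple, then conjugates of $x$ and $y$ lie in a Levi complement and commute. The rank is then one by Proposition~\ref{comm}.

(M2) Since $s\nmid|W|$, the element $y$ centralizes $Z(\bD)^\circ$. If this torus is non-trivial, replace $\bD$ by its centralizer. So we may assume that $\bT\le\bD$ or that $\bD$ is semisimple. Being regular, $y$ normalizes each simple factor of $\bD$ and acts non-trivially on it.

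Suppose that $x'$ moves a component $\bK$. For $k\in O^{p'}(\bK^F)$, the group $\gen{x',y^k}$ contains $y^k$ and $y^{kx'}$, and the latter acts on $\bK$ as $y^{x'}$ does. Both $y$ and $y^{x'}$ induce automorphisms of order $s$ on the simple section belonging to $\bK$. By minimality of $S$, some $\gen{x',y^k}$ is non-soluble, a contradiction.

So $x'$ normalizes every component, and it centralizes $[\bD,\bD]$ by Lemma~\ref{red}. If $\bT\le\bD$, then $x'$ normalizes $\bT=Z(\bD)^\circ(\bT\cap[\bD,\bD])$. If $\bD$ is semisimple, then $H$ centralizes the non-trivial torus $C_\bD(y)^\circ\le\bT$. We replace $\bD$ by the centralizer of that torus and return to the previous case.

(M3) As $y\in M\cap S$ and $s\nmid|W|$, the group $M\cap S$ is almost simple. By Lemma~\ref{basic}~a), $x'$ centralizes its socle. So does $[x',y]\in M\cap S$, and hence $[x',y]=1$.

(M5) In the linear and unitary cases, all prime divisors of $|M\cap S|$ are at most $n$, so they divide $|W|$. Hence $S=E_8(q)$, and $x'\in5^3$ by Lemma~\ref{basic}~a). The claim is proved.

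Not all conjugates of $x$ normalize $\bT$, since $\gen{x^S}\ge S$. So one of the two exceptions occurs. In the first, $y$ lies in exactly two Borel subgroups, and an element of odd order normalizing $\bT$ normalizes both. So every conjugate of $x$ normalizes one of these two. But $x$ moves at least two Borel subgroups, and $S$ is $2$-transitive on the set of Borel subgroups, a contradiction. In the second exception $x$ is semisimple, so $|x^S|>q^{100}$. Lemma~\ref{basic}~d), applied to $\bT$ and the subgroups $5^3$, gives $|x^S|<(q+1)^8q^{50}$. This is again a contradiction.
\end{proof}

\begin{pro}
$S$ is not of Lie type.
\end{pro}

\begin{proof}
By Propositions~\ref{onereg} and~\ref{reg} we may assume that $y$ is regular and $S=L_s^\eps(q)$. If $x$ is also regular, then $r=s$ by Proposition~\ref{reg}. In that case Proposition~\ref{comm}~a) lets us assume that $y$ is twisted. Note that $|C_S(y)|\le s(q+1)^{s-1}$.

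\emph{Suppose that $y$ is not twisted}, so that $x$ is not regular. Then $y$ preserves an orthogonal decomposition of type $1+(s-1)$ and acts non-trivially on the corresponding $SL_{s-1}^\eps(q)$. Field automorphisms have the same property. So do non-regular semisimple elements, because the dimension is prime. Hence $x$ is unipotent, and $y$ is elliptic by Proposition~\ref{borel}.

A reducible pair would now preserve a proper orthogonal decomposition, against Lemma~\ref{red}. So Lemma~\ref{lin} applies to every pair. In case a) there are $s$ weight spaces, and $x$ permutes them non-trivially. As $r=p\ne s$, the map $F$ fixes each of them, and $y$ must move them. This is excluded by the section $A_s$.

Thus every pair lies in a subgroup $s^2.SL_2(s)$, and there are at most $s$ classes of these. Then $s\le q+1$, and $p\mid s^2-1$ gives $s\ge11$. Lemma~\ref{basic}~d) yields $|x^S|\le s^7(q+1)^{s-1}<q^{2s-3}$. No non-trivial class of $S$ is that small.

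\emph{Suppose that $y$ is twisted.} Then $y$ is irreducible, $y\notin S$, and $q\ge s-1\ge4$. The perfect group $s^2.SL_2(s)$ lies in $S$, so case a) of Lemma~\ref{lin} holds for every pair $\gen{x',y}$. The pair therefore normalizes an $F$-stable maximal torus $\bT'$, which is a Singer torus or a diagonal torus. In the diagonal case $y$ induces an $s$-cycle on the coordinates. By Lemma~\ref{basic}~a), $x'$ then fixes all coordinates, and so it normalizes $\bT'\gen y$. Applying Lemma~\ref{basic}~d) to the Singer torus and to $\bT'\gen y$, we get
\[|x^S|\le s^3(q+1)^{2s-2}\le(q+1)^{2s+1}.\]
Now $|S|>q^{s^2-1}/2s$. The displayed bound fails if $x$ is regular, since then $|C_S(x)|\le s(q+1)^{s-1}$. It also fails if $x$ is a field automorphism, since then $|C_S(x)|\le q^{(s^2-1)/5}$ and $q\ge32$.

All elements of prime order in the normalizer in $G$ of a Singer torus are regular. So the diagonal case occurs for every $x'$, with $x'\in\bT'$. Hence $\tr(x^gy)=0$ on $V$ for all $g\in S$. The span of the conjugates of $x$ contains $\mathfrak{sl}(V)$, so $y$ is scalar, a contradiction.
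\end{proof}

\subsection{Sporadic groups}

Now $x,y\in S$, and we take $r\le s$. We use the power maps and subgroups given in \cite{Atl}; see \cite{W} for later corrections to the lists of maximal subgroups. Table~\ref{spor} lists some proper simple sections of each group.

\begin{table}[ht]
\[
\begin{array}{|l|l||l|l|}\hline
S&\text{sections}&S&\text{sections}\\ \hline
M_{11},\ M_{12},\ J_1&L_2(11)&Ru&U_3(5),\ L_2(29)\\
M_{22}&A_7,\ L_2(11)&Fi_{22}&U_6(2)\\
M_{23}&M_{22}&Fi_{23}&Fi_{22},\ M_{23}\\
M_{24}&M_{23}&Fi_{24}'&Fi_{23},\ He\\
J_4&M_{24},\ L_5(2),\ U_3(11)&HN&A_{12}\\
HS,\ McL&U_3(5),\ M_{22}&Ly&G_2(5),\ McL\\
Suz&G_2(4),\ M_{12}&Th&L_5(2)\\
Co_2,\ Co_3&McL,\ M_{23}&\mathbb B&HN,\ Co_2,\ Th,\ L_3(5)\\
Co_1&Co_2&\mathbb M&\mathbb B,\ Co_1,\ Fi_{24}'\\
O'N&L_3(7),\ J_1,\ L_2(31)&{}^2F_4(2)'&L_2(25)\\
J_2,\ J_3,\ He&\text{none needed}&&\\ \hline
\end{array}
\]
\caption{Sections of the sporadic groups}\label{spor}
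\end{table}

By Lemma~\ref{basic}, $\gen x$ and $\gen y$ are not conjugate, and if $r<s$ we may assume that $\gen{x,y}$ is an $\{r,s\}$-group. Inspection of the local subgroups shows that conjugates of $x$ and $y$ then act non-trivially on a listed section, except possibly in cases a)--d) below. Usually it is enough to note that the section has order divisible by $|S|_r|S|_s$, or that the relevant subgroups of order $r$, $s$ or $rs$ form a single class. Fusion is needed only for $\mathbb B$ and $\mathbb M$:
\begin{itemize}
\item[-] For $(r,s)=(5,31)$ in $\mathbb B$, the subgroup $Th$ meets $5B$, and $5^3.L_3(5)$ meets $5A$ outside $5^3$.
\item[-] In $\mathbb M$, the subgroup $2.\mathbb B$ meets $5A$, $5B$, $7A$, $13A$. The subgroup $2^{1+24}.Co_1$ meets $5A$, $5B$, $7A$, $7B$, $13B$. The subgroup $3.Fi_{24}'$ meets $7B$ and $13A$.
\end{itemize}

\textbf{a)} $(S,s)$ is $(M_{23},23)$, $(J_4,29)$, $(J_4,43)$, $(Fi_{24}',29)$, $(Ly,67)$ or $(\mathbb B,47)$, or $S=\mathbb M$ and $s\in\{41,59,71\}$.

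A local subgroup containing $y$ normalizes $\gen y$, or lies in $3^8.O_8^-(3).2<\mathbb M$. The latter group contains no pair, by Lemma~\ref{basic}~a). So all conjugates of $x$ normalize $\gen y$, which is absurd.

\medskip
\textbf{b)} $(S,r,s)$ is $(J_2,5,5)$, $(Co_1,7,7)$ or $(Co_1,5,7)$.

A Sylow $s$-subgroup has order $s^2$, and its normalizer acts irreducibly on it. So every class of elements of order $s$ has a member acting non-trivially on the first factor of $A_5\times D_{10}<J_2$, respectively of $A_7\times L_2(7)<Co_1$. This settles the cases $r=s$. The $\{5,7\}$-subgroups of $Co_1$ are nilpotent, since their orders divide $5^4\cdot7^2$. So in the third case $x\in C_S(y)=7\times A_7$, and the same section applies.

\medskip
\textbf{c)} $(S,r,s)$ is $(He,7,7)$ or $(\mathbb M,13,13)$.

Let $M$ be the maximal subgroup $7^2{:}2L_2(7)$, respectively $13^2{:}4L_2(13).2$. It contains a Sylow $r$-subgroup $R$ of $S$, but not $N_S(R)$. If $x^S\cap R\subseteq O_r(M)$, then $\gen{x^S\cap R}$ is normalized by $\gen{M,N_S(R)}=S$, which is impossible. So a conjugate of $x$ acts non-trivially on the section $L_2(r)$, and the same holds for $y$.

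\medskip
\textbf{d)} $(S,r,s)$ is $(Co_1,5,5)$ or $(HN,5,5)$.

Take maximal subgroups $M_1,M_2$ containing a Sylow $5$-subgroup $R$. In $Co_1$ these are $5^{1+2}{:}GL_2(5)$ and $5^3{:}(4\times A_5).2$. In $HN$ they are $5^{2+1+2}.4.A_5$ and $5^{1+4}{:}2^{1+4}.5.4$. The groups $Q_i=O_5(M_i)$ are distinct maximal subgroups of $R$.

Suppose that $x^S\cap R\subseteq Q_1$. Since $M_1$ is transitive on the maximal subgroups of $Q_1$, the group $X=\gen{x^S\cap Q_2}$ is non-trivial. It is normal in $M_2$ and proper in $Q_2$. In $Co_1$ this contradicts the irreducibility of $Q_2$. In $HN$ it gives $X=Z(Q_2)\le\Phi(Q_1)\le Q_2$. Then $X=\gen{x^S\cap\Phi(Q_1)}$ is normal in $M_1$ as well, which is impossible. So a conjugate of $x$ acts non-trivially on the section $A_5$ of $M_1$, and the same holds for $y$.

\medskip
No counterexample remains, and Theorem~\ref{as} is proved.\qed

\section{The general case}

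\begin{proof}[Proof of the Main Theorem]
Since $\gen{c,d}'\le[\gen C,\gen D]$, condition (2) implies (1). Assume (1), which passes to quotients.

In case b) we may assume that $G_\So=1$. Let $K$ be a simple factor of the socle. If $c\in C$ and $d\in D$ both acted non-trivially on $K$, suitable powers of them would contradict Theorem~\ref{as}. So $\gen C$ or $\gen D$ centralizes $K$, and both normalize it. Thus $[\gen C,\gen D]$ centralizes the socle and is trivial.

In case a) we may assume that $G=\gen C=\gen D$, and we must show that $G$ is soluble. A minimal counterexample has a unique minimal normal subgroup $N=K_1\times\dots\times K_m$, where the $K_i$ are non-abelian simple and $G/N$ is soluble. By case b), $m>1$.

\smallskip
(i) \emph{There are $c\in C$ and $d\in D$, each with fewer than $m/2$ cycles on $\{K_1,\dots,K_m\}$.}

Choose a system of at least two blocks on which $G$ acts primitively. As $C$ and $D$ each generate $G$, some $c\in C$ and $d\in D$ act non-trivially on it. By Lemma~\ref{aff}, each fixes at most a fifth of the blocks, and so at most $m/5$ of the factors. All other cycles have length at least $5$. Hence each has at most $m/5+4m/25<m/2$ cycles.

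\smallskip
(ii) \emph{There are a factor $K$ and two cosets of $K$ in $\Aut(K)$ with the following property: for any $u,v$ in these cosets, some subgroup $\gen{c,d^n}$ with $n\in N$ has elements that normalize $K$ and induce $u$ and $v$.}

Form the bipartite graph whose vertices are the cycles of $c$ and the cycles of $d$. For each $i$, it has one edge joining the two cycles that contain $K_i$. By (i), some connected component has more edges than vertices. Choose a spanning tree of this component, two further edges $i$ and $j$, and a factor $K$ in one of its $c$-cycles.

Write $n=(n_1,\dots,n_m)$. If $d^a$ maps $K_k$ to $K_l$, then $(d^n)^a$ acts on $K_k$ as conjugation by $n_k^{-1}d^an_l$. A closed walk based at the $c$-cycle of $K$ therefore gives a word in $c$ and $d^n$ that normalizes $K$. Its action on $K$ is a product of isomorphisms independent of $n$, together with one factor $n_k^{\pm1}$ for each passage along an edge $k$.

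Put $n_k=1$ for $k\ne i,j$, and take the two fundamental closed walks through $i$ and $j$. The first involves $n_i$ exactly once and does not involve $n_j$, and conversely for the second. As $n_i$ and $n_j$ vary, the induced automorphisms run independently over two cosets of $K$.

\smallskip
(iii) \emph{Conclusion.}

Let $L\le\Aut(K)$ be generated by the two cosets. An almost simple group is two-generated if its quotient by the socle is two-generated \cite{DL}. By Gasch\"utz's lemma \cite{Ga}, we can therefore choose $u$ and $v$ in these cosets with $\gen{u,v}=L$. By (ii), some $\gen{c,d^n}$ is non-soluble, contrary to (1).
\end{proof}

The first consequence contains the theorem of \cite{Gu,GGKP} as the case $D=x^G$.

\begin{cor}
Let $x$ be an element of order coprime to $6$ in a finite group $G$. Let $D$ be any normal set of elements of order coprime to $6$ that generates $\gen{x^G}$. Then $x\in G_\So$ if and only if $\gen{x,y}$ is soluble for all $y\in D$.
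\end{cor}

\begin{proof}
Apply case a) of the Main Theorem with $C=x^G$.
\end{proof}

By \cite[Corollary~1]{HKMP}, non-trivial factors of an almost simple group $AB$ contain two elements that generate a non-soluble subgroup. Their conjugacy classes in the factors can now be prescribed.

\begin{cor}\label{fact}
Let $G=AB$ be almost simple. Let $a\in A$ and $b\in B$ each have order divisible by a prime greater than $3$. Then $\gen{a^u,b^v}$ is non-soluble for some $u\in A$ and $v\in B$.
\end{cor}

\begin{proof}
Theorem~\ref{as}, applied to powers of $a$ and $b$, gives $g\in G$ with $\gen{a^g,b}$ non-soluble. Write $g=uv^{-1}$ with $u\in A$ and $v\in B$, and conjugate by $v$.
\end{proof}

\begin{rem}
The following known examples (compare \cite{Gu,GMT}) explain the hypotheses. Two involutions always generate a soluble group, and so do two transvections in $Sp_{2n}(3)$. Hence Theorem~\ref{as} and the Main Theorem fail for the primes $2$ and $3$.

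In $G=A_5\wr C_5$, let $C$ be the class of a generator of the top group. Let $D$ be the class of an element of order $5$ in one factor of the base group. Then $\gen{c,d}\cong C_5\wr C_5$ for all $c\in C$ and $d\in D$, while $[\gen C,\gen D]$ is the base group. So the Main Theorem fails if neither a) nor b) is assumed.
\end{rem}

\end{document}
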